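\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stripes Created by Correlations in a Raman Spin-Orbit-Coupled Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo calculations show that correlations enlarge the stripe phase of Raman spin-orbit-coupled bosons with spin-dependent interactions. We prove that correlations can produce stripes with no spin dependence at all, and for every Raman coupling $0<\Omega<4E_0$, with $E_0$ the recoil energy. For $N$ hard-core bosons in a periodic box we obtain the $N+1$ lowest levels to first order in the inverse Raman wave vector $1/k_0$, without assuming diluteness. At large $k_0$ the ground state is striped, with a Bragg peak of height $1+N(\Omega/8E_0)^2$, where mean-field theory predicts a plane wave. The transition moves to immiscible interactions, and we locate it. For dilute hard spheres the stripe correlations are shown to survive the thermodynamic limit. We also exclude the plane wave for soft spheres at large $k_0$, and show that the superfluid fraction in the box becomes independent of the gas parameter.
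\end{abstract}

\maketitle

\section{INTRODUCTION}

Synthetic spin-orbit coupling (SOC) gives ultracold bosons a degenerate single-particle ground state, so that interactions decide how they order. In the Raman scheme~\cite{lin} an atom is described by
\begin{equation}
h=\frac{p^2}{2m}+\frac{\hbar k_0}{m}p_x\sigma^z+E_0-\frac{\Omega}{2}\sigma^x ,
\end{equation}
with $E_0=\hbar^2k_0^2/2m$. For $\Omega<4E_0$ the lower band has two minima, or valleys, at wave vectors $\pm k_1$. The plane wave phase occupies one valley. The stripe phase occupies both coherently, and its density modulation has been seen by Bragg scattering~\cite{ketterle,putra}.

In mean-field theory the choice depends on the interaction contrast $\gamma=(a_{\uparrow\uparrow}-a_{\uparrow\downarrow})/(a_{\uparrow\uparrow}+a_{\uparrow\downarrow})$. At low density stripes occur below~\cite{ho,li}
\begin{equation}
\Omega_c=4E_0\sqrt{2\gamma/(1+2\gamma)},
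\label{mf}
\end{equation}
and for $\gamma\le0$ they do not occur at any density. Higher harmonics of the condensate shift this line moderately~\cite{chen}. S\'anchez-Baena, Boronat, and Mazzanti~\cite{sbm} went beyond mean field with fixed-phase diffusion Monte Carlo, for 50 to 120 atoms in a periodic box. At $\gamma=0.4$ they found that the stripe region grows as the gas parameter $na^3$ rises from $10^{-4}$ to $10^{-1}$, which at their density takes $k_0a$ from $0.3$ to $3$. Both that work and a recent review~\cite{review} take a positive contrast as a requirement for stripes.

Related effects are known. Raman SOC modifies the two-body $T$ matrix of zero-range bosons~\cite{gu}, and for Rashba coupling such a renormalization affects the choice of condensate~\cite{gopal,ozawa}. Soft-core Rydberg interactions can produce stripes at the mean-field level by softening a roton~\cite{lyu}.

In this paper we solve the problem for large $k_0$, the regime toward which the simulations of Ref.~\cite{sbm} point. We assume neither a small gas parameter nor a fixed phase. The central fact is that a spin-independent hard core costs less energy for atoms in opposite valleys than for atoms in the same valley. Hard spheres with $\gamma=0$ are therefore striped at any given $0<\Omega/E_0<4$ once $k_0$ is large, whereas Eq.~(\ref{mf}) gives $\Omega_c=0$.

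Our method uses the correctors of periodic homogenization~\cite{jko}. The idea that boundary layers control the first correction to Dirichlet eigenvalues comes from Refs.~\cite{sv,mv,prange,zhuge}. We derive the expansion needed here and determine its sign. For the thermodynamic limit we adapt the cell method of Lieb and Yngvason~\cite{ly}.

Section~\ref{sec:ham} defines the models. Section~\ref{sec:phase} gives the phase diagram, the structure factor and the superfluid fraction, and Sec.~\ref{sec:concl} discusses the scope of the results. The longer estimates are in two appendices.

\section{HAMILTONIAN}\label{sec:ham}

We set $\hbar=2m=1$ and write
\begin{equation}
\omega=\frac{\Omega}{4E_0}\in(0,1),\quad c=\sqrt{1-\omega^2},\quad q=2k_1=2ck_0 .
\end{equation}
For $N\ge2$ bosons in a periodic cube of side $L$,
\begin{equation}
H=\sum_i(h_i+\omega^2k_0^2)+\sum_{i<j}\left[V(r_{ij})+W(r_{ij})\sigma^z_i\sigma^z_j\right].
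\end{equation}
Positive $W$ favors mixing of the spin states. We consider two models.

\emph{Hard core (HC).} The wave function vanishes when some $r_{ij}\le a$, whatever the spins, with $a<L/2$. The tail $V$ is Lipschitz, and $W=W_1/k_0$ with $W_1$ bounded. Hard spheres have $V=W=0$.

\emph{Soft spheres (SS).} There is no core, $V$ and $W$ are bounded, and $W\ge0$ is positive on a set of nonzero measure. This includes soft spheres that repel unlike spins less, as in Ref.~\cite{sbm}.

Let $\C$ be the configuration space, which for SS is the whole $3N$-dimensional torus. With hard cores, mutually inaccessible configurations decouple. We then take for $\C$ a connected component invariant under permutations, so that atoms can exchange. One exists in large boxes at any $na^3<1$: atoms on a cubic lattice of spacing larger than $a$ can be permuted using two vacancies.

We also exclude the values of $a$ that are Clarke critical values of $\min_{i<j}r_{ij}$, at which jamming can occur. A semialgebraic function has only finitely many such values~\cite{bdls}. For every other $a$, $\C$ is a Lipschitz domain. Up to a set of zero area, its boundary consists of the smooth faces $\Gamma_{ij}$ on which only the pair $ij$ touches.

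The limit $k_0\to\infty$ is taken at fixed $\omega$, $N$, $L$ and $a$, with $k_1L\in2\pi\mathbb Z$. The gas parameter is thus fixed.

The one-body Hamiltonian factorizes:
\begin{equation}
\begin{gathered}
h+\omega^2k_0^2=D^\dagger D+p_y^2+p_z^2,\\
D=p_x+k_0(\sigma^z-i\omega\sigma^y).
\end{gathered}
\end{equation}
The zero modes of $D$ are $\varphi_\tau=e^{-i\tau k_1x}u_\tau$, $\tau=\pm$. Here $u_+=(\cos\theta_0,\sin\theta_0)$, $u_-=\sigma^xu_+$ and $\sin2\theta_0=\omega$ with $\theta_0<\pi/4$. They obey $\langle u_+,u_-\rangle=\omega$ and $\langle u_\tau,\sigma^zu_{\tau'}\rangle=c\tau\delta_{\tau\tau'}$.

Since they span the spin space at each point, any state can be written exactly as $\sum_{\boldsymbol\tau}\Phi_{\boldsymbol\tau}\bigotimes_i\varphi_{\tau_i}(x_i)$. We identify the state with the vector function $\Phi$, on whose valley indices act $\tau^z_i$ and $\tau_i^\pm=|\pm\rangle\langle\mp|$. Its squared norm is $\int\langle\Phi,G\Phi\rangle$, and the kinetic form is
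\begin{equation}
\begin{gathered}
T(\Phi',\Phi)=\sum_\alpha\int_\C\langle\partial_\alpha\Phi',G\,\partial_\alpha\Phi\rangle,\\
G=\prod_i(1+\omega R_i),\quad R_i=e^{iqx_i}\tau_i^++e^{-iqx_i}\tau_i^- ,
\end{gathered}
\end{equation}
where $\alpha$ runs over all $3N$ coordinates. We write $T(\Phi)=T(\Phi,\Phi)$. As $R_i^2=1$, $G$ has positive upper and lower bounds independent of $k_0$.

By a \emph{wave} we mean $\exp(iq\sum_jl_jx_j)$ with integers $l_j$ not all zero. The \emph{mean} of a matrix such as $G$ is what remains when the waves are dropped. If $\Phi$ converges in $L^2$ as $k_0\to\infty$, only means contribute to expectation values, by the Riemann-Lebesgue lemma. Hence
\begin{align}
\langle\sigma_1^z\sigma_2^z\rangle&\to c^2\langle\tau^z_1\tau^z_2\rangle,\nonumber\\
S(q)\equiv\frac1N\Big\langle\Big|\sum_je^{iqx_j}\Big|^2\Big\rangle&\to1+\omega^2(N-1)\langle\tau_1^-\tau_2^+\rangle .
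\label{obs}
\end{align}
In the symmetric valley state $|N_+,N_-\rangle$, with $N_\pm$ atoms in each valley, $N(N-1)\langle\tau_1^-\tau_2^+\rangle=N_+N_-$.

The leading order is given by the following lemma, proved in Appendix~\ref{app:exp}.

\begin{lemma}\label{lem:lead}
The eigenvalues of $H$ converge to the bosonic eigenvalues of
\begin{equation}
H_\infty=\sum_i(c^2p_{x_i}^2+p_{y_i}^2+p_{z_i}^2)+\sum_{i<j}V(r_{ij})
\end{equation}
on $\C$, with $c^2\sum_{i<j}W(r_{ij})\tau_i^z\tau_j^z$ added for SS. Eigenfunctions converge in $L^2$ along subsequences. The same holds with twisted boundary conditions.
\end{lemma}

For HC, $H_\infty$ does not act on the valleys. Let $\psi>0$ be its normalized scalar ground state and $\mathcal E$ its energy. All $N+1$ states $\psi|N_+,N_-\rangle$ are degenerate, so the next order selects the phase.

\section{PHASE DIAGRAM AND OTHER OBSERVABLES}\label{sec:phase}

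\subsection{Two atoms at contact}

Within a distance of order $1/k_0$ from the core, the upper band is admixed to make the whole spinor vanish at contact. We first find the energy of this layer.

The distance to $\Gamma_{12}$ is $d=(r_{12}-a)/\sqrt2$. The unit normal $\nu=\nabla d$ has $\nu_{x_1}=-\nu_{x_2}=\mu/\sqrt2$, where $\mu=(x_1-x_2)/r_{12}$. For an atom in valley $\tau$ we use the orthonormal spinors $u=u_\tau$ and $u^\perp=(u_{-\tau}-\omega u_\tau)/c$. Once $e^{-i\tau k_1x}$ is factored out, $D$ becomes $p_x-2k_0\tau\mathsf m$, with
\begin{equation}
\mathsf m u=0,\qquad \mathsf m u^\perp=\omega u+cu^\perp .
\end{equation}

Consider a pair spinor $F(t)$, $t=2k_0d$, at fixed $\mu$. Its kinetic energy density is $4k_0^2\mathcal L$, where
\begin{equation}
\mathcal L=|F'+iZF|^2-|ZF|^2+|\mathsf m_1F|^2+|\mathsf m_2F|^2 ,
\label{L}
\end{equation}
with $Z=\kappa(\mathsf m_1-s\,\mathsf m_2)$, $\kappa=-\tau_1\mu/\sqrt2$ and $s=\tau_1\tau_2$. In the basis $uu$, $u^\perp u$, $uu^\perp$, $u^\perp u^\perp$, write
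\begin{equation}
F=(F_0,\ \phi_1,\ -s\phi_2,\ is\sqrt2\,\phi_3).
\end{equation}
The first component enters only through $|F_0'+i\omega\kappa(\phi_1+\phi_2)|^2$. We choose it so that this term vanishes and $F_0(0)=0$. With $\phi=(\phi_1+\phi_2)/2$, $\eta=\sqrt2\,\omega\kappa$ and $\beta=c\kappa$, what remains is $\mathcal L=2\mathcal L_s$,
\begin{align}
\mathcal L_s={}&\tfrac12\sum_{l=1,2}(|\phi_l'|^2+|\phi_l|^2)+|\phi_3'|^2+2|\phi_3|^2\nonumber\\
&-\eta^2|\phi|^2+2\eta\re(\phi_3^*\phi')\nonumber\\
&+\beta\im\left[\phi_1^*\phi_1'-s\phi_2^*\phi_2'+2(1-s)\phi_3^*\phi_3'\right].
\label{Ls}
\end{align}
We define
\begin{equation}
\Lambda_s(\mu)=\min\int_0^\infty\mathcal L_s\,dt
\end{equation}
over $\phi_l\in H^1(0,\infty)$ with $\phi_1(0)=\phi_2(0)=1$ and $\phi_3(0)=0$. Complex conjugation together with $\phi_3\to-\phi_3$ shows that the sign of $\kappa$ is irrelevant.

Since $|ZF|^2\le\mu^2(|\mathsf m_1F|^2+|\mathsf m_2F|^2)$, the functional is coercive in the $\phi_l$ for $|\mu|<1$. The minimizer is therefore unique. It solves a linear system with constant coefficients, which by coercivity has no purely oscillatory solutions. The $\phi_l$ are thus smooth in $\mu$ and decay exponentially with their derivatives, locally uniformly in $\mu$. A fixed trial function shows that $\Lambda_s$ is bounded.

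\begin{lemma}\label{lem:sign}
For all $0<\omega<1$ and $0<|\mu|<1$, $\Lambda_-(\mu)<\Lambda_+(\mu)$.
\end{lemma}

\begin{proof}
The functional for $s=+$ is invariant under $(\phi_1,\phi_2,\phi_3)\to(\phi_2^*,\phi_1^*,\phi_3^*)$. Its minimizer therefore has $\phi_2=\phi_1^*$ and $\phi_3$ real. Use $(\phi_1,\phi_1,\phi_3)$ as a trial function for $s=-$. Every term of Eq.~(\ref{Ls}) keeps its value, except that $-\eta^2(\re\phi_1)^2$ becomes $-\eta^2|\phi_1|^2$. Thus
\begin{equation}
\Lambda_+-\Lambda_-\ge\omega^2\mu^2\int_0^\infty(\im\phi_1)^2dt .
\end{equation}
The $s=+$ minimizer satisfies
\[
-\phi_1''+\phi_1-2i\beta\phi_1'=\eta^2\re\phi_1+\eta\phi_3' .
\]
If $\phi_1$ were real, the imaginary part would give $\phi_1'=0$, because $\beta\ne0$. This contradicts $\phi_1(0)=1$ and the decay of $\phi_1$.
\end{proof}

\subsection{Stripes beyond the dilute regime}

The surrounding atoms enter through the slope of $\psi$ at contact. Define
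\begin{equation}
\begin{gathered}
B_\pm=\frac{\omega^2}{2}\int_{\Gamma_{12}}\mu^2\Lambda_\pm(\mu)\,(\partial_\nu\psi)^2,\\
\overline W=\int_\C W_1(r_{12})\psi^2,\qquad J=B_+-B_-+2c^2\overline W .
\end{gathered}
\label{J}
\end{equation}
These involve only a spinless Bose system, which has no sign problem.

\begin{theorem}\label{thm:main}
In the HC model the $N+1$ lowest levels are
\begin{equation}
\mathcal E+\frac1{k_0}\left[\binom N2(B_++c^2\overline W)-JN_+N_-\right]+o(k_0^{-1}),
\label{levels}
\end{equation}
with $N_++N_-=N$. The other levels stay a positive distance above. Moreover $B_+>B_-$, so that $J>0$ for spin-independent interactions.

If $J>0$ and $N$ is even, the ground state is unique for large $k_0$. It tends to the stripe state $\psi|N/2,N/2\rangle$, and
\begin{equation}
S(q)\to1+\omega^2N/4 .
\label{bragg}
\end{equation}
If $J<0$, the two lowest states tend to the span of the plane waves $N_+=0,N$, and $S(q)\to1$.
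\end{theorem}

The proof uses approximate eigenfunctions, constructed in Appendix~\ref{app:exp}. Put $\epsilon=1/k_0$ and
\[
Q(\Phi',\Phi)=T(\Phi',\Phi)+\int_\C\Big[\sum_{i<j}V(r_{ij})-\mathcal E\Big]\langle\Phi',G\Phi\rangle .
\]
Let $\mathsf B$ be the diagonal valley operator $\sum_{i<j}B_{\tau_i\tau_j}$.

\begin{lemma}\label{lem:quasi}
For each valley vector $\xi$ there is $U_\xi\in H_0^1(\C)$, linear in $\xi$ and bosonic if $\xi$ is symmetric, such that $U_\xi\to\psi\xi$ in $L^2$ and
\begin{align}
|Q(w,U_\xi)|&\le o(\epsilon^{1/2})\|w\|_{H^1}\quad\text{for all }w\in H^1_0,\label{res}\\
Q(U_\xi)&=\epsilon\langle\xi,\mathsf B\xi\rangle+o(\epsilon).\label{en}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q_H$ be the form of $H-\mathcal E$. It differs from $Q$ by a bounded term of order $\epsilon$. It therefore obeys Eq.~(\ref{res}), and Eq.~(\ref{en}) with $\mathsf B$ replaced by $\mathsf B+c^2\overline W\sum_{i<j}\tau_i^z\tau_j^z$.

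By Lemma~\ref{lem:lead}, exactly $N+1$ levels tend to $\mathcal E$. Let $\Pi$ project on them, and put $U^\perp=(1-\Pi)U_\xi$ for symmetric $\xi$. The gap gives
\[
\|U^\perp\|^2_{H^1}\le CQ_H(U^\perp)=CQ_H(U^\perp,U_\xi),
\]
so both sides are $o(\epsilon)$ by Eq.~(\ref{res}). Hence $Q_H(\Pi U_\xi)=Q_H(U_\xi)+o(\epsilon)$, and $\xi\mapsto\Pi U_\xi$ is asymptotically an isometry onto the range of $\Pi$. Since $|N_+,N_-\rangle$ has $N_+N_-$ pairs in opposite valleys, the min-max principle yields Eq.~(\ref{levels}) and the limiting states. Equation~(\ref{obs}) then gives $S(q)$.

Finally, $\Gamma_{12}$ has positive area by permutation symmetry, and $\partial_\nu\psi>0$ on it by Hopf's lemma. Lemma~\ref{lem:sign} gives $B_+>B_-$.
\end{proof}

Equation~(\ref{bragg}) is the Bragg peak of a density modulation of contrast $\omega$. To leading order, the valley polarization jumps from zero to saturation at
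\begin{equation}
\overline W=-\frac{B_+-B_-}{2c^2}<0 .
\label{boundary}
\end{equation}
The stripes thus persist when unlike spins repel each other slightly \emph{more} than like spins.

\subsection{Soft spheres and the superfluid fraction}

For SS the plane wave is excluded already at leading order.

\begin{theorem}\label{thm:ss}
In the SS model, at any density and any $0<\omega<1$, the limits of ground states as $k_0\to\infty$ have no component with $N_+=0$ or $N$, and $\liminf S(q)>1$. If $N$ is even and $W$ is multiplied by a sufficiently small $\lambda>0$, only $N_+=N/2$ occurs. The limit of $S(q)$ then approaches Eq.~(\ref{bragg}) as $\lambda\to0$.
\end{theorem}

\begin{proof}
$H_\infty$ conserves $N_+$. In each sector it describes a Bose mixture, with a unique ground state whose components are positive. Let $\psi_p|N,0\rangle$ be the polarized one. For $0<N_+<N$, the trial state $\psi_p|N_+,N_-\rangle$ is lower in energy by $2c^2N_+N_-\int W(r_{12})\psi_p^2>0$. Only mixed sectors can therefore be lowest, and in them $\langle\tau_1^-\tau_2^+\rangle>0$ by positivity.

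For small $\lambda$, first-order perturbation theory splits the sectors by a negative multiple of $\lambda N_+N_-$, and the valley state tends to $|N_+,N_-\rangle$. Lemma~\ref{lem:lead} and Eq.~(\ref{obs}) complete the proof.
\end{proof}

We define the superfluid fraction of the box along an axis by the energy $\rho_sN\vartheta^2/L^2$ of a small boundary twist $\vartheta$. By Lemma~\ref{lem:lead}, its limit can be computed with $H_\infty$. There the twist adds $A(2\vartheta P/L+N\vartheta^2/L^2)$, where $P$ is the conserved total momentum along the axis, $A=c^2$ for $x$, and $A=1$ otherwise. The ground states have $P=0$ by positivity, and the gap keeps them lowest for small $\vartheta$. In both models, therefore,
\begin{equation}
\rho_s^x\to1-\left(\frac{\Omega}{4E_0}\right)^2,\qquad\rho_s^y,\ \rho_s^z\to1 .
\label{rho}
\end{equation}
This is the inverse band mass, familiar from the weakly interacting gas~\cite{zhang,review}. Reference~\cite{sbm} observed that $\rho_s^x$ depends little on the gas parameter for $na^3\le2\times10^{-4}$. At large $k_0$ that independence becomes exact and needs no diluteness. A small twist in a finite box does not, however, test whether a dense system crystallizes.

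\subsection{Thermodynamic limit}

So far $k_0$ has been taken large at fixed $N$. At low density the order of limits can be reversed. Divide the box into cubes of side $\ell$, where $n\ell^3=\bar N$ is an integer. For a cube containing $K$ atoms define
\begin{equation}
\mathcal S=\frac1K\Big|\sum_ie^{iqx_i}\Big|^2,\qquad
\mathcal P=\frac1K\Big(\sum_i\sigma_i^z\Big)^2 ,
\end{equation}
with sums over those atoms, and $\mathcal S=\mathcal P=0$ if $K=0$. Let $\overline{\mathcal S}$ and $\overline{\mathcal P}$ be their expectation values averaged over the cubes.

\begin{theorem}\label{thm:tl}
Consider spin-independent hard spheres on their full configuration space. For each $0<\omega<1$ and each sufficiently large fixed $k_0a$, there is a constant $C$ such that, for every $\bar N$ and any ground states,
\begin{equation}
\limsup_{na^3\to0}\ \limsup_{L\to\infty}\left(\Big|\overline{\mathcal S}-\frac{\omega^2}{4}\bar N\Big|+\overline{\mathcal P}\right)\le C .
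\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:tl}. The full Bragg peak is thus present in cubes with arbitrarily many atoms. A plane wave condensate, or large plane wave domains, would instead give $\overline{\mathcal S}\simeq1$ and $\overline{\mathcal P}\simeq c^2\bar N$.

\section{CONCLUSIONS}\label{sec:concl}

We have shown that short-range correlations can create stripes in a Raman SOC gas. For large $k_0$ a spin-independent hard core selects them at every $0<\Omega<4E_0$, and the transition lies at the immiscible coupling of Eq.~(\ref{boundary}). For soft spheres with weaker repulsion between unlike spins, the enhancement found in Ref.~\cite{sbm} ends in the disappearance of the plane wave. The Bragg peak and the superfluid fraction take the simple forms (\ref{bragg}) and (\ref{rho}).

The results are asymptotic. We have not computed how large $k_0a$ must be, and alkali experiments, where $k_0a\ll1$, lie outside this regime. In Theorems~\ref{thm:main} and~\ref{thm:ss} the threshold may depend on $N$. Theorem~\ref{thm:tl} removes that dependence for dilute hard spheres, but does not establish order of infinite range. A Monte Carlo search for stripes at $\gamma=0$ would show where the asymptotic regime begins.

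\appendix

\section{EXPANSION IN $1/k_0$}\label{app:exp}

Constants here may depend on everything except $\epsilon=1/k_0$. Unlabeled norms are $L^2$ norms.

\subsection{Proof of Lemma~\ref{lem:lead}}

For $\Theta\in H^2(\C)$ put
\begin{equation}
\Theta^\epsilon=\Theta+\sum_j\chi_j\partial_{x_j}\Theta,\quad
\chi_j=-\frac{i\omega}{q}(R_j-\omega)\tau_j^z .
\end{equation}
For $\alpha=x_i$, let $A_\alpha=c^2$ and let $G_\alpha$ be $G$ without its $i$th factor. For other coordinates let $A_\alpha=1$ and $G_\alpha=G$. Then $G_\alpha$ has mean 1 and $\partial_\alpha G_\alpha=0$. From $\partial_{x_j}\chi_j=-\omega R_j$ and $(1+\omega R_j)(1-\omega R_j)=c^2$ we get
\begin{equation}
G\partial_\alpha\Theta^\epsilon=A_\alpha G_\alpha\partial_\alpha\Theta+G\sum_j\chi_j\partial_\alpha\partial_{x_j}\Theta .
\label{flux}
\end{equation}

Let $e$ be a wave occurring in $G_\alpha$, with $l_j\ne0$. For $w\in H_0^1$ and $f\in H^1$, integration by parts and $\partial_\alpha e=0$ give
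\[
iql_j\!\int\! e\langle\partial_\alpha w,f\rangle=\!\int\! e\left[\langle\partial_{x_j}w,\partial_\alpha f\rangle-\langle\partial_\alpha w,\partial_{x_j}f\rangle\right].
\]
Consequently, with $T_\infty$ the kinetic form of $H_\infty$,
\begin{equation}
T(w,\Theta^\epsilon)=T_\infty(w,\Theta)+O(\epsilon)\|\nabla w\|\|\nabla^2\Theta\| .
\label{hom}
\end{equation}

For smooth $\Theta$ with compact support in $\C$, we have $\Theta^\epsilon\to\Theta$ weakly in $H_0^1$, so $T(\Theta^\epsilon)\to T_\infty(\Theta)$. Now let $\Phi_\epsilon\to\Phi$ weakly in $H_0^1$. In the inequality $T(\Phi_\epsilon)\ge2\re T(\Phi_\epsilon,\Theta^\epsilon)-T(\Theta^\epsilon)$, let $\epsilon\to0$ and then $\Theta\to\Phi$. This gives $\liminf T(\Phi_\epsilon)\ge T_\infty(\Phi)$.

Sequences of bounded energy are compact in $L^2$, so in the norm and the potential energy only means survive. The min-max principle proves the lemma. Twisted boundary conditions change none of these steps. \hfill$\square$

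\subsection{Proof of Lemma~\ref{lem:quasi}}

On a bounded Lipschitz domain with a uniform exterior ball condition, an $H_0^1$ function with square-integrable Laplacian lies in $H^2$~\cite{adolfsson}. The excluded cylinders $r_{ij}\le a$ supply the exterior balls. Applying this locally, after rescaling the $x_i$, gives $\psi\in H^2(\C)$. We take $\Theta=\psi\xi$ and $g=\Theta^\epsilon-\Theta$.

We use two facts about oscillating integrals.

(i) A wave integrated against a fixed $L^1$ function tends to zero, both in $\C$ and on $\partial\C$. On a face this holds because $x_1,\dots,x_N$ are part of a coordinate system wherever $|\mu|<1$. One integration by parts then shows that a wave integrated against a $W^{1,1}(\C)$ function is $o(\epsilon)$.

(ii) The mean of $G_\alpha\chi_j$ is anti-Hermitian. Indeed, $\chi_j$ has mean $i\omega^2\tau_j^z/q$, while $(1+\omega R_j)\chi_j=-i\omega c^2R_j\tau_j^z/q$ has mean zero.

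\emph{Step 1: the bulk.} Combine Eq.~(\ref{hom}) with the equation for $\psi$, and integrate the waves in the potential term by parts. This gives
\begin{equation}
Q(w,\Theta^\epsilon)=O(\epsilon)\|w\|_{H^1},\qquad w\in H_0^1 .
\label{bulkres}
\end{equation}

Next expand $Q(\Theta^\epsilon)$ in powers of $\chi$, using Eq.~(\ref{flux}). At order zero the kinetic matrix $A_\alpha^2G_\alpha G^{-1}G_\alpha$ has mean $A_\alpha$, so the means cancel by the equation for $\psi$. The waves multiply $(\partial_\alpha\psi)^2$ or $(\sum V-\mathcal E)\psi^2$, which lie in $W^{1,1}$, and give $o(\epsilon)$.

The first-order terms are real parts of $\langle\xi,G_\alpha\chi_j\xi\rangle$ integrated against real $L^1$ functions. They are $o(\epsilon)$ by (i) and (ii). The rest is $O(\epsilon^2)$. Hence
\begin{equation}
Q(\Theta^\epsilon)=o(\epsilon).
\label{bulken}
\end{equation}

\emph{Step 2: the layer.} The function $\Theta^\epsilon$ does not vanish at contact. Let $v$ minimize $T$ among functions equal to $g$ on $\partial\C$, and set $U_\xi=\Theta^\epsilon-v$. Uniqueness of $v$ gives linearity and Bose symmetry. We claim that
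\begin{equation}
T(v)=\epsilon\langle\xi,\mathsf B\xi\rangle+o(\epsilon),\qquad\|v\|=o(\epsilon^{1/2}).
\label{layer}
\end{equation}

Let $\zeta=\max\{0,1-\operatorname{dist}(\cdot,\partial\C)/\epsilon\}$. In a Lipschitz domain,
\begin{equation}
\int_{\zeta>0}|\rho|^2\le C\epsilon\int_{\partial\C}|\rho|^2+C\epsilon^2\|\nabla\rho\|^2 .
\label{strip}
\end{equation}
Consider boundary data $\sum_j\chi_j\rho_j\xi$ with fixed $\rho_j\in H^1$. Multiplying by $\zeta$ gives a competitor. By Eq.~(\ref{strip}) and Poincar\'e's inequality, the minimizer for such data has squared $H^1$ norm at most $C\epsilon\sum_j\int_{\partial\C}|\rho_j|^2+o(\epsilon)$.

On each face $\nabla\psi=\nu\,\partial_\nu\psi$. Replace $\partial_\nu\psi$ by a smooth $f$, within $\delta$ of it in $L^2(\partial\C)$ and supported away from the edges and from $|\mu|=1$. By the bound just proved, this changes $v$ by at most $[C\delta+o(1)]\epsilon^{1/2}$ in $H^1$. As $\delta$ is arbitrary, it suffices to prove Eq.~(\ref{layer}) with $f$ in place of $\partial_\nu\psi$. We extend $f$ smoothly into thin disjoint neighborhoods of the faces.

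In the original spin basis, $\chi$ maps $\varphi_\tau$ to $-i\tau(\omega/2k_0)e^{-i\tau k_1x}u^\perp$. For a basis vector $\xi=|\boldsymbol\tau\rangle$, the data on $\Gamma_{12}$ are therefore matched exactly by
\begin{equation}
\tilde v=\frac{i\omega\kappa f}{2k_0}\,e^{-ik_1\sum_j\tau_jx_j}\,F(2k_0d;\mu)\bigotimes_{j>2}u_{\tau_j},
\end{equation}
where $F$ is the minimizer defining $\Lambda_{\tau_1\tau_2}(\mu)$. We sum over the faces and extend linearly in $\xi$. Since $F$ is bounded, $\|\tilde v\|=O(\epsilon)$.

Let $D_\alpha$ be $D_i$ for $\alpha=x_i$, and $-i\partial_\alpha$ otherwise. Then $D_\alpha\tilde v=Y_\alpha+O(\epsilon)$, where $Y_\alpha$ is computed with $f$ and $\mu$ held constant. Because $F'$ and $\mathsf m_lF$ decay, $|Y_\alpha|\le Ce^{-\lambda d/\epsilon}$ for some $\lambda>0$.

In $\sum_\alpha D_\alpha^\dagger Y_\alpha$, the term of order $1/\epsilon$ is the Euler-Lagrange expression of Eq.~(\ref{L}), and it vanishes. The remainder is bounded by $Ce^{-\lambda d/\epsilon}$. Hardy's inequality on the support of $f$ gives $\int|w|e^{-\lambda d/\epsilon}\le C\epsilon^{3/2}\|\nabla w\|$. Thus $T(w,\tilde v)=O(\epsilon)\|\nabla w\|$ for $w\in H^1_0$. Taking $w=\tilde v-v$, for which $T(w,v)=0$, shows that $\|\tilde v-v\|_{H^1}=O(\epsilon)$.

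It remains to integrate $\sum_\alpha|Y_\alpha|^2$, using $t=2k_0d$ and coordinates on the face. Cross terms between different $\boldsymbol\tau$ contain a wave on the face and are $o(\epsilon)$ by (i). A diagonal term gives, per unit area,
\[
\frac{\omega^2\kappa^2f^2}{2k_0}\int_0^\infty\mathcal L\,dt=\epsilon\,\frac{\omega^2\mu^2}{2}\Lambda_{\tau_1\tau_2}f^2 .
\]
This proves Eq.~(\ref{layer}).

\emph{Step 3: the cross term.} Write $v=\zeta g+w$ with $w\in H_0^1$. By Eqs.~(\ref{layer}) and (\ref{strip}), $\|w\|_{H^1}$ and $\|\zeta g\|_{H^1}$ are $O(\epsilon^{1/2})$, and $\|\zeta g\|=O(\epsilon^{3/2})$. Equation~(\ref{bulkres}) gives $Q(w,\Theta^\epsilon)=O(\epsilon^{3/2})$.

In $Q(\zeta g,\Theta^\epsilon)$ we insert Eq.~(\ref{flux}) and integrate its first term by parts, using $\partial_\alpha G_\alpha=0$. All volume terms are $O(\epsilon^{3/2})$, so
\[
Q(v,\Theta^\epsilon)=-\sum_\alpha A_\alpha\!\int_{\partial\C}\!\nu_\alpha\partial_\alpha\psi\,\langle g,G_\alpha\xi\rangle+O(\epsilon^{3/2}).
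\]
The real part is $o(\epsilon)$ by (i) and (ii). With Eqs.~(\ref{bulken}) and (\ref{layer}), this proves Eq.~(\ref{en}).

Finally, $T(w,v)=0$ for every $w\in H_0^1$, so $|Q(w,v)|\le C\|w\|\|v\|$. Equations~(\ref{bulkres}) and (\ref{layer}) then give Eq.~(\ref{res}). \hfill$\square$

\section{THERMODYNAMIC LIMIT}\label{app:tl}

We prove Theorem~\ref{thm:tl}, setting $a=1$.

\emph{Step 1: two-body scattering.} Let $\xi$ be a two-atom valley vector with definite $\tau_1+\tau_2$. The constant $\Phi=\xi$ has definite total momentum. For states of that momentum, the kinetic energy density depends only on $\mathbf r=\mathbf r_1-\mathbf r_2$. Minimize its integral over $\mathbf r$ among such states $\xi+w$ that vanish for $r\le1$, with $\nabla w$ and $w/r$ square integrable.

By Hardy's inequality there is a unique minimizer $\mathsf f\xi$, linear in $\xi$. Its energy $\langle\xi,\mathsf t\xi\rangle$ defines a matrix $\mathsf t\ge0$ commuting with $\tau^z_1+\tau^z_2$. Reflection of $x$ combined with $\sigma^x$ exchanges the valleys. On symmetric vectors we thus have
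\begin{equation}
\mathsf t=t_0+t_1\tau_1^z\tau_2^z,\qquad t_0\ge|t_1| .
\end{equation}

Let $\psi(\mathbf r)$ now solve $(c^2\partial_x^2+\partial_y^2+\partial_z^2)\psi=0$, vanish at $r=1$ and tend to 1 at infinity. We repeat the proof of Lemma~\ref{lem:quasi} with $Q=T$, averaging over the center of mass. The integrals converge because $\nabla\psi=O(r^{-2})$ and $\nabla^2\psi=O(r^{-3})$. Poincar\'e's inequality served only to control the potential term and is not needed. The result is an admissible $U_\xi$ with $T(w,U_\xi)=O(\epsilon)\|\nabla w\|$ for all admissible variations $w$, and
\[
T(U_\xi)=T_\infty(\psi)|\xi|^2+\epsilon\langle\xi,\mathsf B\xi\rangle+o(\epsilon).
\]
The first estimate implies $T(U_\xi)-T(\mathsf f\xi)=O(\epsilon^2)$. Therefore $2t_1=\epsilon(B_+-B_-)+o(\epsilon)$, with $B_\pm$ evaluated for this $\psi$. By Lemma~\ref{lem:sign}, $t_1>0$ for large $k_0$. We fix such a $k_0$.

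\emph{Step 2: upper bound.} Let $\xi_1=(|+\rangle+|-\rangle)/\sqrt2$ and $\delta>0$. By truncating and smoothing $(\mathsf f-1)\xi_1^{\otimes2}$, choose a symmetric Lipschitz $w$ supported in $r<b$, such that $\xi_1^{\otimes2}+w$ vanishes in the core. Its energy, averaged over the center of mass, can be made at most $t_0+\delta$. Choose also a smooth $\theta$, compactly supported in the open unit cube, with $\int\theta^2=1$ and $\int\theta^4\le1+\delta$.

In a cube of side $\ell'=n^{-3/5}$ place $K=\lceil n\ell'^3\rceil+1$ atoms in the state
\[
\Phi=\Xi\prod_i\theta(\mathbf r_i/\ell')\Big[\xi_1^{\otimes K}+\sum_{i<j}w_{ij}\otimes\xi_1^{\otimes(K-2)}\Big].
\]
Here $\Xi\in[0,1]$ is a Lipschitz function of the second smallest pair distance, equal to 0 below $b$ and to 1 above $2b$. Where $\Xi\ne0$, at most one $w_{ij}$ is nonzero. The hard core is thus respected, and the following estimates are uniform in $K$.

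We compare with the product measure whose one-body density is proportional to $\theta^2(1+\omega\cos qx)$. Put $y=K^2/\ell'^3\simeq n^{1/5}$. Some pair lies within $2b$ with probability $O(y)$, and two distinct pairs do with probability $O(y^2)$. Relative to this measure the squared norm is $1+O(y)$.

The squared norms of the terms in which the gradient acts on $w$, $\Xi$ and $\theta$ are at most $\frac y2(t_0+\delta)[1+\delta+o(1)]$, $O(y^2)$ and $O(K/\ell'^2)=O(y^2)$, respectively. We fill the box with such cubes and use that the ground-state energy $E$ is nondecreasing in $N$. As $n\to0$ this gives
\begin{equation}
\limsup_{L\to\infty}E/N\le\tfrac12t_0n\,[1+o(1)] .
\label{upper}
\end{equation}

\emph{Step 3: one cube.} Fix $K$ atoms in a cube of side $\ell\to\infty$, with no boundary condition at the walls. Scale $\Phi$ so that $\langle\Phi,G\Phi\rangle$ has volume average 1, and write $\int'=\ell^{3-3K}\int$. The energy $E_\Phi$ obeys $\ell^3E_\Phi=\int'\langle\nabla\Phi,G\nabla\Phi\rangle$. Suppose that this stays bounded, and let $\xi$ be the volume average of $\Phi$.

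By Poincar\'e's inequality, the volume average of $|\Phi-\xi|^2$ is $O(1/\ell)$. Along a subsequence, $\xi$ therefore tends to a symmetric unit vector. Hardy's and Poincar\'e's inequalities also give
\begin{equation}
\int'|\Phi-\mathsf f_{ij}\xi|^2/r_{ij}^2\le C .
\label{hardy}
\end{equation}

Let $Y_{ij}=\nabla\mathsf f_{ij}\xi$ and $Y=\sum_{i<j}\zeta_{ij}Y_{ij}$. The cutoff $\zeta_{ij}\in[0,1]$ is a product of two smooth factors. One is a function of $r_{ij}/b$, equal to 1 below 1 and to 0 above 2. The other is a function of $\mathbf r_i/\ell$ vanishing near the walls. Completing a square,
\[
\ell^3E_\Phi\ge2\re\int'\langle Y,G\nabla\Phi\rangle-\int'\langle Y,GY\rangle .
\]

Outside the core of the pair, $GY_{ij}$ is divergence free, and inside it $\Phi-\mathsf f_{ij}\xi$ vanishes. We may thus integrate by parts to replace $\nabla\Phi$ by $Y_{ij}$ in the $ij$ term. By Eq.~(\ref{hardy}) the error is at most $C(\int'r_{ij}^2|\nabla\zeta_{ij}|^2|Y_{ij}|^2)^{1/2}$. This vanishes when $\ell\to\infty$ and then $b\to\infty$.

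Products of different pairs in the last integral are $O(\ell^{-3})$. We are left with $\sum_{i<j}\int'(2\zeta_{ij}-\zeta_{ij}^2)\langle Y_{ij},GY_{ij}\rangle$, in which the waves in the center of mass and in the other atoms average out. Removing the cutoffs, and writing $M=N_+-N_-$,
\begin{align}
\liminf\ell^3E_\Phi&\ge\sum_{i<j}\langle\xi,\mathsf t_{ij}\xi\rangle\nonumber\\
&\ge\tfrac12t_0K^2-t_0K+\tfrac12t_1\langle M^2\rangle_\xi .
\label{cell}
\end{align}

\emph{Step 4: summation.} Let $\mathcal O$ be any of $\mathcal P$ and $\pm(\mathcal S-\omega^2K/4)$. Then $\mathcal O\le K$. By the averaging used in Eq.~(\ref{obs}), its limiting expectation value in Step 3 is at most $1+\langle M^2\rangle_\xi/K$. We claim that for large $\ell$, all $K$ and all states in the cube,
\begin{equation}
\ell^3E_\Phi-\tfrac14t_1\bar N\langle\mathcal O\rangle\ge t_0\bar NK-\tfrac12t_0\bar N^2-C\bar N ,
\label{claim}
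\end{equation}
with $C$ independent of $\bar N$.

For $K=0$ this is trivial. For $1\le K\le K_*=5\bar N+3$, only states with bounded $\ell^3E_\Phi$ matter. The claim then follows from Eq.~(\ref{cell}) and
\[
\tfrac12t_0(K-\bar N)^2+\tfrac12t_1M^2\ge\tfrac14t_1\bar NM^2/K .
\]
The second term on the left suffices when $K\ge\bar N/2$. Otherwise the first does, since $M^2\le K^2$ and $t_1\le t_0$.

For $K>K_*$, split off groups of $K_*$ atoms and drop the cores between groups. Equation~(\ref{cell}) gives, for large $\ell$,
\[
\ell^3E_\Phi\ge\lfloor K/K_*\rfloor\tfrac12t_0K_*(K_*-3)\ge\tfrac54t_0\bar NK ,
\]
which implies Eq.~(\ref{claim}).

The kinetic energy is the integral of the local density $\sum_\alpha|D_\alpha\Psi|^2$, with $\Psi$ the state in the original spin basis. We can therefore apply Eq.~(\ref{claim}) for each assignment of the atoms to the $N/\bar N$ cubes, and sum:
\[
\ell^3E/N-\tfrac14t_1\overline{\mathcal O}\ge\tfrac12t_0\bar N-C .
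\]
By Eq.~(\ref{upper}) and $n\ell^3=\bar N$, the upper limit of $\overline{\mathcal O}$ is at most $4C/t_1$. The three choices of $\mathcal O$ prove the theorem. \hfill$\square$

\end{document}
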